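# A computer-free proof of the characterizations of the Suzuki tower near polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishnoi and De Bruyn proved that each of the last three near polygons in the tower $\mathrm H(2,1)\subset \mathrm H(2)^D\subset \mathsf{HJ}\subset\mathcal G$ is determined by its order, its diameter and an isometrically embedded copy of its predecessor. Their proof rests on computer enumerations and on earlier classification theorems. We give a shorter proof, entirely by hand, that uses neither.

## 1. Introduction

A *near $2d$-gon* is a partial linear space whose collinearity graph has diameter $d$, and in which every line has a unique point nearest to any given point. It has *order* $(2,t)$ if every line has three points and every point is on $t+1$ lines.

We write $\mathrm H(2,1)$ for the generalized hexagon of order $(2,1)$, $\mathrm H(2)^D$ for the dual split Cayley hexagon, $\mathsf{HJ}$ for the Hall–Janko near octagon [5], and $\mathcal G$ for the $G_2(4)$ near octagon [1]. Each is isometrically embedded in the next.

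**Theorem** (Bishnoi and De Bruyn [2, Theorems 1.1–1.3]). *Let $H$ be an isometrically embedded subgeometry of a near polygon $N$.*

* *(a) If $N$ is a near hexagon of order $(2,2)$ and $H\cong \mathrm H(2,1)$, then $N\cong\mathrm H(2)^D$.*
* *(b) If $N$ is a near octagon of order $(2,4)$ and $H\cong \mathrm H(2)^D$, then $N\cong\mathsf{HJ}$.*
* *(c) If $N$ is a near octagon of order $(2,10)$ and $H\cong \mathsf{HJ}$, then $N\cong\mathcal G$.*

**Previous work.** To my knowledge, the proof in [2] is the only earlier one. It derives (a) from classification theorems of Cohen and Tits [6] and of Brouwer, Cohen, Hall and Wilbrink [3]. For (b) and (c), it enumerates by computer the 1575 valuations of $\mathrm H(2)^D$, the 7119 valuations of $\mathsf{HJ}$, and the lines they form. Five further lemmas are also checked by computer. Characterizations under different hypotheses appear in [6] for $\mathsf{HJ}$ and in [8] for $\mathcal G$. We use none of these results.

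**What is new.** The contribution is the proof. It handles all three cases through the connected components of the set of points at distance 3 from a point of $H$, which we call *sectors*. An argument on 8-cycles (Lemma 3) and one formula (Lemma 6) replace the enumerations. As in [2], the existence of the tower is taken as known. It therefore suffices to show that $H$ determines $N$ up to isomorphism.

**Borrowed ideas.** Valuations are due to De Bruyn and Vandecasteele [9]. From [2] we keep the plan of identifying points by their valuations and propagating multiplicities along a connected graph. We also adapt from [2] the count in Lemma 4, the use of quads in (b), and the last paragraph of the proof of Lemma 8. Viewing the points far from a given point as a cover of a cube goes back to [6].

## 2. Standard facts

All lines have three points, so the near polygon axiom reads as follows.

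**(L)** The distances from a point to the points of a line are $k,k+1,k+1$ for some $k$.

Any two of these distances determine the third, and the function $e_x(y)=(-1/2)^{d(x,y)}$ sums to zero on every line. The lines are exactly the triangles of the collinearity graph, so it suffices to determine that graph.

**(Q)** [11, Propositions 2.5 and 2.6] Two points at distance 2 with $\mu\ge2$ common neighbours lie in a unique *quad*, that is, a convex subspace which is a generalized quadrangle. It has order $(2,\mu-1)$. If a point has more than one nearest point in a quad, then its nearest points meet every line of the quad.

Let $H_i(p)$ be the set of points of $H$ at distance $i$ from $p\in H$. A point of $H_i(p)$ is on exactly $c_i$ lines of $H$ that meet $H_{i-1}(p)$, with the following parameters [4, §§6.5, 13.6].

| $H$ | lines per point | sizes of $H_0(p),H_1(p),\dots$ | $c_1,c_2,\dots$ |
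|---|---|---|---|
| $\mathrm H(2,1)$ | 2 | 1, 4, 8, 8 | 1, 1, 2 |
| $\mathrm H(2)^D$ | 3 | 1, 6, 24, 32 | 1, 1, 3 |
| $\mathsf{HJ}$ | 5 | 1, 10, 80, 160, 64 | 1, 1, 4, 5 |

Since $c_2=1$, there are no quadrangles in $H$.

We use the usual models of $\mathrm H(2)^D$ and $\mathsf{HJ}$ (see [4, 5, 7], and [10] for a recent account of $\mathsf{HJ}$). Let $G=U_3(3)$ or $J_2$, respectively.

* The points are the central involutions of $G$, and the lines are the triples $\{x,y,xy\}$ of commuting ones.
* The product of two points has order 4 if they are at distance 2, and order 3 if they are at distance 3.
* $G$ is transitive on ordered pairs of points at distance 3. It has no proper subgroup of index less than 28, respectively 100.
* $\mathrm H(2)^D$ is also the geometry of non-isotropic points of the unitary space $\mathbb F_9^3$, with orthogonality as collinearity.

The automorphism $y\mapsto y^p=pyp$ fixes $p$ and its neighbours, and no other point. The orders of the products give two rules.

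**(1)** If $d(p,u)=2$ and $q$ is the common neighbour, then $\{q,u,u^p\}$ is a line and $q=(pu)^2$.

**(2)** If $d(p,z)=3$, then $z^p=p^z$, and this point is at distance 3 from both $p$ and $z$.

## 3. Signs and sectors

Sections 3 and 4 take place inside $H$. Fix a point $p$ and label the lines through it as $L_j=\{p,p_j^+,p_j^-\}$. Put $s_j(y)=+1$, $-1$ or $0$ according as the point of $L_j$ nearest to $y$ is $p_j^+$, $p_j^-$ or $p$. The *sign vector* $s(y)$ of a point $y\in H_i(p)$ has exactly $c_i$ nonzero entries. In the two group models, $s(y^p)=s(y)$.

We have $e_{p_j^+}-e_{p_j^-}=-3s_je_p$. Summing this over a line $\{u,y,y'\}$ whose point nearest to $p$ is $u$ gives
$$s(y)+s(y')=2s(u).\tag{3}$$
Thus $s(y)$ and $s(y')$ agree with $s(u)$ wherever $s(u)$ is nonzero, and are opposite elsewhere.

The third point $u$ of an edge in $H_3(p)$ lies in $H_2(p)$, so it has exactly one nonzero sign $s_j(u)$. Call $j$ the *colour* of the edge. By (3),

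> crossing an edge of colour $j$ keeps $s_j$ and negates all other signs.

A point $y\in H_3(p)$ is on exactly one edge of colour $j$ for each $j$ with $s_j(y)\neq0$. The third point of this edge is the common neighbour of $y$ and the point of $L_j$ nearest to $y$.

A *sector at $p$* is a connected component of the graph $H_3(p)$. We regard $p$ as part of the data of the sector. The two classes of a bipartite sector have equal size, and we call them its *halves*.

**Lemma 1.**

1. *In $\mathrm H(2,1)$ there is one sector at $p$, an 8-cycle.*
2. *In $\mathrm H(2)^D$ there are two sectors at $p$, each of size 16. All eight sign vectors occur in $H_3(p)$.*
3. *In $\mathsf{HJ}$ the sectors at $p$ are the five sets $D_i=\{y\in H_3(p):s_i(y)=0\}$. Each has size 32 and realizes all 16 possible sign vectors. A point of $H_2(p)$ is on at most one line meeting a given $D_i$.*
4. *In $\mathsf{HJ}$ the graph $H_4(p)$ is connected. For each $i$, every point of $H_4(p)$ is on exactly one line meeting $D_i$, and the corresponding edge of $H_4(p)$ changes only $s_i$.*

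*Proof.* Following two colours alternately for four steps restores the sign vector. It does not restore the point, since there are no quadrangles. So a sign vector that occurs in a sector occurs there at least twice. This proves part 1.

For part 2, take an orthonormal basis $v_1,v_2,v_3$ of $\mathbb F_9^3$ with $p=\langle v_1\rangle$, and let $\iota^2=-1$. The three pairs $p_j^\pm$ are
$$\langle v_2\rangle,\langle v_3\rangle;\qquad \langle v_2\pm v_3\rangle;\qquad \langle v_2\pm\iota v_3\rangle.$$
The unitary map $\mathrm{diag}(1,1,\iota)$ acts on sign vectors by $(s_1,s_2,s_3)\mapsto(s_1,-s_3,s_2)$. Hence the product $s_1s_2s_3$, which is constant on sectors, takes each of the values $\pm1$ on 16 points. A cubic graph without triangles or quadrangles has at least 10 vertices, so both sets of 16 points are connected. Crossing edges produces all four sign vectors with a given product.

For part 3, note that $D_i=H_3(p)\cap H_4(p_i^+)$ is a nonempty union of sectors. The four colours in $D_i$ generate all 16 sign changes, so each sector has at least 32 points. As $|H_3(p)|=160$, each $D_i$ is a single sector of size 32. If $u\in H_2(p)$ has a neighbour in $D_i$, then $d(u,p_i^+)=3$. Since $c_3=4$, only one line through $u$ meets $H_4(p_i^+)$.

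For part 4, let $y\in H_4(p)$ and let $a$ be the point of $L_i$ nearest to $y$. A line through $y$ meets $D_i$ exactly when it misses $H_2(a)$. Since $c_3=4$, there is exactly one such line, and by (3) its edge changes only $s_i$. So every component realizes all 32 sign vectors. As before, it realizes each at least twice, and $|H_4(p)|=64$. ∎

## 4. Valuations

A *valuation* is a function $f:H\to\mathbb Z$ with minimum 0 that takes values of the form $k,k+1,k+1$ on every line. A zero $p$ of $f$ is *isolated* if there is no other zero within distance 2 of $p$.

**Lemma 2.** *If $p$ is an isolated zero, then $f=1$ on $H_1(p)$ and $f=2$ on $H_2(p)$. On each sector at $p$, either $f$ is constantly 3, or the sector is bipartite and $f$ is 1 on one half and 2 on the other.*

*Proof.* The first statement is immediate. It forces the two ends of every edge in $H_3(p)$ to have values $3,3$ or $1,2$. ∎

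In the second case we call the sector *active*.

Now let $H$ be $\mathrm H(2)^D$ or $\mathsf{HJ}$, and suppose that $a,b$ are zeros at distance 2 with common neighbour $q$. Use signs at $q$, with
$$L_1=\{q,a,a'\},\qquad L_2=\{q,b,b'\},$$
and with $a,b$ positive. The edges of colours 1 and 2 partition the points of $H_3(q)$ with $s_1s_2\ne0$ into cycles, which we call *circuits*.

Number a circuit $y_0,y_1,\dots$ so that $(s_1,s_2)$ runs through $++,+-,--,-+$. The third points of its first four edges are collinear with $a,b',a',b$, in that order. By (1), $y_4$ is the conjugate of $y_0$ by
$$ab'a'b=a(qb)(qa)b=(ab)^2=q.$$
So every circuit has length 8, and $y_{k+4}=y_k^q$. Call a circuit *plain* if none of its edges has a zero as its third point. Such a zero would have to be collinear with $a'$ or $b'$.

**Lemma 3.** *Let $H$ be $\mathrm H(2)^D$ or $\mathsf{HJ}$.*

1. *On a plain circuit, $f(y^q)=f(y)$.*
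2. *If no zero in $H_2(q)$ is collinear with $a'$ or $b'$, then on some circuit both $y_0$ and $y_0^q$ are zeros.*
3. *A valuation whose zeros are pairwise at distance at most 2 has only one zero.*

*Proof.* Let $t$ be the third point of an edge of a plain circuit. If $t$ is collinear with $a$ or $b$, then $f(t)=1$. Otherwise the line through $t$ and $t^q$ contains $a'$ or $b'$, of value 1, and contains no zero, so $f(t)=2$. The third points therefore have values $1,2,2,1$ periodically.

We have $f(y_0)\le 2$. Also $f(y_0)\ne1$, since otherwise $y_1$ would be a zero collinear with a point of value 2. Hence $f(y_0),f(y_1),\dots$ repeats one of the patterns
$$(0,1,2,1)\qquad\text{or}\qquad(2,2,1,2).$$
This proves part 1.

In part 2 all circuits are plain. Suppose that they all have the second pattern. Take $y\in H_3(q)$ with $s_1s_2\ne0$ and $s_3=+1$, and let $u$ be the third point of the edge of colour 3 at $y$. This edge negates $s_1$ and $s_2$. So $f(u)=2$ if $s_1s_2=1$, and $f(u)=1$ if $s_1s_2=-1$. The same holds for $u^q$, so (1) gives $f(q_3^+)=f(u)-1$. By Lemma 1, both values of $s_1s_2$ can be chosen. This gives $f(q_3^+)$ two different values, a contradiction.

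For part 3, suppose that $a,b$ are distinct zeros. They are not collinear, so they are at distance 2. A point of $H_2(q)$ collinear with $a'$ or $b'$ is at distance 3 from $b$ or $a$, respectively, so it is not a zero. Part 2 gives zeros $y_0$ and $y_0^q$. By (2) they are at distance 3, a contradiction. ∎

## 5. Proof of (a) and (b)

Let $H\subset N$ be as in any part of the Theorem. By (L), each $x\in N$ defines a valuation $f_x=d(x,\cdot)-d(x,H)$ of $H$. Let $N_1$ be the set of points at distance 1 from $H$.

**Lemma 4.** *Every $x\in N_1$ has exactly one neighbour $\pi(x)$ in $H$.*

*Proof.* In cases (b) and (c), apply Lemma 3(3) to $f_x$.

In case (a), a second neighbour would produce a quad, so we show that $N$ has none. A quad of order $(2,2)$ would contain all lines through each of its points, and so would equal $N$. Hence all quads are $3\times3$ grids.

Suppose that a point $x$ lies in $g$ quads and has $n_i$ points at distance $i$. Counting paths gives $n_2=24-4g$. Summing $e_x$ over all lines gives $1-3+n_2/4-n_3/8=0$. Hence $|N|=63-12g$, and $g$ does not depend on $x$.

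There are 42 edges leaving $H$, and a point outside $H$ is on at most three of them. So $|N|\ge35$ and $g\le2$. The number of quads is $g(63-12g)/9$, which is not an integer for $g=1,2$. Thus $g=0$. ∎

We say that $x$ lies *over* $p=\pi(x)$. The lines through $p$ that are not in $H$ are the *outer lines* at $p$. There are 1, 2 and 6 of them in the three cases.

Lemma 2 applies to $f_x$. Put
$$Z(x)=\{z\in H_3(p):d(x,z)=2\}.$$
This set consists of one half of each active sector. The points of $H$ at distance 2 from $x$ are those of $H_1(p)\cup Z(x)$. By (L), the two points of $N_1$ on an outer line have the same active sectors and take complementary halves of them.

For $z\in Z(x)$, a common neighbour of $x$ and $z$ lies outside $H$. Therefore:

**(4)** For each $z\in Z(x)$, the point $x$ has a neighbour $w$ over $z$, and $p\in Z(w)$.

Call a sector $C$ at $p$ and a sector $C'$ at $z$ *linked* if $z\in C$ and $p\in C'$.

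**Lemma 5.** *In $\mathrm H(2)^D$ and $\mathsf{HJ}$, the graph of linked sectors is connected.*

*Proof.* The graph has 126 vertices and valency 16, respectively 1575 vertices and valency 32. So it has fewer than 28, respectively 100, components. The group $G$ permutes the components transitively and has no proper subgroup of so small an index. ∎

**Reconstruction.** Suppose that every sector is active for exactly one outer line, and that no outer line has two active sectors. For each half $Z$ of a sector at $p$, there is then exactly one point $x=[p,Z]$ over $p$ with $Z(x)=Z$. Let $\bar Z$ be the other half of the sector. By (4):

**(5)** The point $[p,Z]$ is collinear with $p$, with $[p,\bar Z]$, and with $[z,Z']$ for each $z\in Z$, where $Z'$ is the half at $z$ containing $p$.

This lists $|Z|+2$ neighbours in terms of $H$ alone.

**Proof of (a).** The diameter is 3, so the unique sector at $p$ is active for the unique outer line. Since $|Z|+2=6$, rule (5) lists all neighbours of every point of $N_1$. Hence $N=H\cup N_1$, and $H$ determines $N$. ∎

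**Proof of (b).** A point $x\in N_1$ has eight neighbours off its outer line. By (4), it has at most one active sector.

Suppose that some outer line has an active sector. By (4) and Lemma 5, every sector is active for some outer line. So the two outer lines at each point correspond bijectively to its two sectors. Since $|Z|+2=10$, rule (5) determines $N$ as in (a).

It remains to exclude the case that no outer line has an active sector. In that case
$$d(x,y)=1+d(\pi(x),y)\qquad(x\in N_1,\ y\in H).\tag{6}$$

*Step 1: $N=H\cup N_1$.* Suppose that $d(w,H)=2$. Every zero of $f_w$ is $\pi(x)$ for some neighbour $x$ of $w$, and all zeros are within distance 3 of $x$. By (6), the zeros are pairwise at distance at most 2. By Lemma 3(3), $f_w$ has a unique zero $p$.

As $f_w\le2$, both sectors at $p$ are active for $f_w$. So 16 points $z\in H_3(p)$ satisfy $d(w,z)=3$. For each of them, choose a neighbour $v$ of $w$ with $d(v,z)=2$. If $v\in N_1$, then $\pi(v)=p$, contradicting (6). So $d(v,H)=2$, and $z$ is the unique zero of $f_v$. This gives 16 distinct neighbours of $w$, which has only 10.

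*Step 2: quads.* Let $x$ lie over $p$. Its eight neighbours off its outer line lie over the six points of $H_1(p)$, at most one on each outer line. So $x$ has two neighbours over some $q\in H_1(p)$.

Whenever this happens, $x$ and $q$ have three common neighbours and lie in a quad of order $(2,2)$. This quad contains the line $L=pq$. By Lemma 4 it contains no two intersecting lines of $H$. It therefore consists of $L$ and the 12 points over $L$. Call such a line $L$ *heavy*, and write $Q_L$ for its quad.

Two heavy lines through $p$ would give distinct quads sharing both outer lines at $p$, contrary to (Q). So every point of $H$ is on exactly one heavy line. To reach a total of eight, $x$ must have two neighbours over $q\in H_1(p)$ when $pq$ is heavy, and one otherwise.

*Step 3: a contradiction.* Choose a heavy line $pq$, another line $qr$, and the heavy line $L$ through $r$. A point $x$ over $p$ has two neighbours over $q$. Collinearity matches the points over $q$ bijectively with those over $r$. So $x$ is within distance 2 of two points of $Q_L$. It has no neighbour in $Q_L$, because $L$ misses $\{p\}\cup H_1(p)$.

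By (Q), all of $Q_L$ is within distance 3 of $x$. But $L$ meets $H_3(p)$, contradicting (6). ∎

## 6. Proof of (c)

Now $H=\mathsf{HJ}$. With signs at $p$, put $P=s_1s_2s_3s_4s_5$ and $P_i=\prod_{j\ne i}s_j$. The function $P$ changes sign along every edge of $H_4(p)$, and $P_i$ does so along every edge of $D_i$. The halves of $D_i$ are therefore given by $P_i=\pm1$. We also write $D(p,L_i)$ for $D_i$.

**Lemma 6.** *Let $p$ be an isolated zero of a valuation $f$, and put $F=(-2)^{4-f}$. There are $\gamma_1,\dots,\gamma_5\in\{0,\pm1\}$ and a real number $\gamma_0$ such that*
$$F=-2+6\gamma_iP_i\ \text{ on }D_i,\qquad F=1-3P\ell\ \text{ on }H_4(p),\qquad\text{where }\ \ell=\gamma_0+\sum_{i=1}^5\gamma_is_i.$$

*Proof.* The first formula restates Lemma 2, with $\gamma_i\ne0$ exactly when $D_i$ is active.

The function $F$ sums to zero on lines. So an edge $yy'$ of $H_4(p)$ that changes $s_i$ satisfies
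$$F(y)+F(y')=2-6\gamma_iP(y)s_i(y).$$
This says that $P(1-F)/3-\sum_{j=1}^5\gamma_js_j$ has the same value at $y$ and $y'$. Since $H_4(p)$ is connected, this function is a constant $\gamma_0$. ∎

On $H_4(p)$, the values $f=0,1,2,3,4$ correspond to $|\ell|=5,3,1,1,0$.

Let $x$ lie over $p$. Its distances to points of $H_4(p)$ are 3 or 4, so for $f=f_x$ we have $\ell^2=1$. Averaging over the 32 sign vectors gives
$$\gamma_0^2+\gamma_1^2+\dots+\gamma_5^2=1.$$
So one coefficient is $\pm1$ and the others vanish. This leaves six types.

* *Type $L_i$* ($\gamma_i=\pm1$, with $1\le i\le5$). The only active sector is $D(p,L_i)$.
* *Type B* ($\gamma_0=\pm1$). The distance from $x$ is 4 on $H_3(p)$. On $H_4(p)$ it is 3 for one value of $P$ and 4 for the other.

The two points of $N_1$ on an outer line have the same active sectors, and hence the same type. By (L), their distances to any point of $H_4(p)$ differ, so their nonzero coefficients are opposite.

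**Lemma 7.** *If $x$ over $p$ has type B, then all its neighbours off its outer line lie over points of $H_1(p)$.*

*Proof.* For neighbours in $N_1$, this holds because $Z(x)$ is empty. Suppose that $x$ has a neighbour $w$ with $d(w,H)=2$, and put $f=f_w$. Then $f\le2$ and $f(p)=0$. The zeros of $f$ satisfy two conditions.

* **(α)** Every zero is within distance 3 of $x$. In particular, there is no zero in $H_3(p)$.
* **(β)** If $b$ is a zero, then each point of $H_2(b)$ is collinear with at most one zero in $H_3(b)$.

The first is clear. For the second, let $x'$ be a common neighbour of $w$ and $b$. All zeros are within distance 3 of $x'$, and $x'$ has at most one active sector. So the zeros in $H_3(b)$ lie in a single sector, and Lemma 1(3) applies.

*Case 1: $p$ is isolated.* Since $f\le2$, all five sectors are active. At points of $H_4(p)$ with sign vectors $\pm(\gamma_1,\dots,\gamma_5)$, we have $\ell=\gamma_0\pm5$. As $|\ell|\le5$, it follows that $\gamma_0=0$ and that these points are zeros. The two sign vectors have opposite products $P$. So one of these zeros is at distance 4 from $x$, contradicting (α).

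*Case 2: there is a zero $b\in H_2(p)$.* Put $a=p$ and use the notation of Lemma 3, with signs at $q$. By (α), no zero in $H_2(q)$ is collinear with $b'$.

We may assume that $a'$ is collinear with a zero $c\ne a$. Indeed, if it is not, then Lemma 3(2) gives zeros $y_0,y_0^q\in H_2(a)$. Their common neighbours $t,t^q$ with $a$ form a line with $a$, by (1). We then replace $b$ by $y_0$ and take $c=y_0^q$, so that $t,t^q$ become the new $q,a'$.

In $H$, the neighbours of $a'$ off $L_1$ lie in $H_3(b)$, and those of $q$ off $L_1$ lie in $H_3(c)$. By (β), the only zeros collinear with $a'$ are $a,c$, and the only zeros collinear with $q$ are $a,b$.

A circuit that is not plain must therefore have an edge with third point $c$. By Lemma 1(3), at most one of the four circuits in the sector $D_5$ at $q$ is not plain. Take $y\in D_5$ on a plain circuit. Its neighbours along colours 3 and 4 have the same $(s_1,s_2)$ but different $s_3$, so they lie on different circuits. One of them, $y'$, lies on a plain circuit.

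Let $u$ be the third point of $yy'$. Lemma 3(1) gives $f(u^q)=f(u)$. By (1), the common neighbour $r\in L_3\cup L_4$ of $u$ and $q$ satisfies
$$f(r)=f(u)-1\le1=f(q).$$
So the line $qr$ contains a zero. This is a third zero collinear with $q$, a contradiction. ∎

**Lemma 8.** *At each point of $H$ there is exactly one outer line of each of the six types.*

*Proof.* For a sector $C$ at $p$, let $m(C)$ be the number of outer lines at $p$ for which $C$ is active. Let $C'$ at $z$ be linked to $C$. There are $m(C)$ points $x$ over $p$ with $z\in Z(x)$, and $m(C')$ points $w$ over $z$ with $p\in Z(w)$. By (4), every such $x$ is collinear with such a $w$.

Suppose that two of them, $x_1$ and $x_2$, are collinear with the same $w$. Put $z^*=z^p=p^z$, as in (2). Conjugation by a point preserves the sign vectors, and hence the halves, at that point. So $z^*$ is at distance 2 from each of $x_1,x_2,w$. By (L), it is collinear with the third points of both lines $wx_1$ and $wx_2$. By convexity it lies in the quad containing $p$ and $w$. This contradicts $d(p,z^*)=3$.

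Hence $m(C)\le m(C')$. By symmetry and Lemma 5, $m$ is constant. As there are six outer lines, $5m\le6$.

If $m=0$, then all points of $N_1$ have type B. Lemma 7 then gives $N=H\cup N_1$. It also shows that $\pi$, extended by the identity on $H$, maps collinear points to collinear or equal points. So $\pi$ does not increase distances. But a point of type B over $p$ is at distance 3 from some point of $H_4(p)$, a contradiction. Thus $m=1$, and the sixth outer line has type B. ∎

**Proof of (c).** Call the restriction of $d(x,\cdot)$ to $H$ the *label* of $x$. By Lemmas 6 and 8, the points of $H\cup N_1$ have distinct labels, and the set of labels depends only on $H$. We list all 22 neighbours of each such point in terms of labels. For points of $H$ this is immediate.

*Points of type B.* Let $x$ over $p$ have type B, and let $L=\{p,q,r\}$ be a line of $H$. Suppose that a neighbour $w$ of $x$ over $q$ has type $K$, for a line $K\ne L$. Then $Z(w)$, a half of $D(q,K)$, contains a point $z$ whose nearest point on $L$ is $r$. This gives $d(p,z)=3$, so $d(x,z)=4$, contradicting $d(w,z)=2$.

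Hence every neighbour of $x$ over $q$ has type B or type $L$, and there is at most one of each. By Lemma 7, $x$ has 20 neighbours over the ten points $q\in H_1(p)$. So both types occur over every $q$. Let $x_q$ be the neighbour of type $L$.

The sector $D(q,L)$ lies in $H_4(p)$, so the distance from $x$ is 3 on one of its halves and 4 on the other. The set $Z(x_q)$ must be the first half. This determines the label of $x_q$.

We claim that the ten points $x_q$ are pairwise non-collinear. If $q'\in H_1(p)$ is off $L$, then $d(x_q,q')=3$, so $x_q$ is not collinear with $x_{q'}$. For $x_q$ and $x_r$, take $y\in Z(x_q)$. By Lemma 1(4), $y$ has a neighbour $y'\in D(r,L)$. Then
$$d(y',x_q)\le3,\qquad d(y',x_r)\le3,\qquad d(y',x)=4.$$
By (L), $\{x,x_q,x_r\}$ is not a line, which proves the claim.

The lines through $x$ are therefore its outer line and the ten lines $xx_q$. The third points of the latter lie in $N_1$, and (L) determines their labels.

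*The remaining points.* Let $w$ over $q$ have type $L=\{p,q,r\}$. By Lemma 8, rule (5) applies and gives 18 neighbours of $w$. None of them lies over $p$ or $r$.

Exactly one of the two points of type B over $p$ is at distance 3 from the points of $Z(w)$. Call it $x$. Then $w=x_q$, so $x$ is a neighbour of $w$. Moreover, $w$ is at distance 2 from both $r$ and $x_r$. By (L), it is collinear with the third point of the outer line $rx_r$.

We have found a neighbour of type B over $p$ and a neighbour of type $L$ over $r$. Exchanging $p$ and $r$ gives two more, for a total of 22.

Thus $H\cup N_1$ contains all neighbours of its points, so it equals $N$. Its collinearity graph has been described in terms of $H$ alone. Since $\mathcal G$ satisfies the same hypotheses, $N\cong\mathcal G$. ∎

## References

1. A. Bishnoi and B. De Bruyn, A new near octagon and the Suzuki tower, *Electron. J. Combin.* 23(2) (2016), P2.35.
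2. A. Bishnoi and B. De Bruyn, Characterizations of the Suzuki tower near polygons, *Des. Codes Cryptogr.* 84 (2017), 115–133; arXiv:1510.07919.
3. A. E. Brouwer, A. M. Cohen, J. I. Hall and H. A. Wilbrink, Near polygons and Fischer spaces, *Geom. Dedicata* 49 (1994), 349–368.
4. A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
5. A. M. Cohen, A near octagon associated with HJ, Report ZN 96/80, Mathematisch Centrum, Amsterdam, 1980.
6. A. M. Cohen and J. Tits, On generalized hexagons and a near octagon whose lines have three points, *European J. Combin.* 6 (1985), 13–27.
7. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, 1985.
8. B. De Bruyn, Characterizations of the $G_2(4)$ and $L_3(4)$ near octagons, *Electron. J. Combin.* 28(4) (2021), P4.12.
9. B. De Bruyn and P. Vandecasteele, Valuations of near polygons, *Glasgow Math. J.* 47 (2005), 347–361.
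10. G. Höhn, The Hall–Janko simple group and the icosian Leech lattice, arXiv:2609.22842 (2026).
11. E. Shult and A. Yanushka, Near $n$-gons and line systems, *Geom. Dedicata* 9 (1980), 1–72.
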